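\documentclass[secnumarabic,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{On the number of scales in Regge kinematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to all loop orders, the virtualities that occur in the Regge limit of four-point Feynman graphs, for the regions defined by the Newton polytope. They are always of order $s(t/s)^a$ with $a$ a non-negative integer. Planar graphs, including the ladders, have $a\le2$, so that the usual scales of the Soft Collinear Effective Theory (SCET) suffice for them. Among all massless $L$-loop graphs the largest $a$ is exactly the largest odd integer not exceeding $L$. We construct nonplanar graphs which reach this bound, evaluate the extremal region in closed form, and show that it controls the asymptotics of convergent integrals in physical kinematics.
\end{abstract}
\maketitle

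\section{Introduction}

It has been known since the 1960's that ladder graphs build up a Regge pole in the limit
\begin{equation}
s\to\infty,\qquad t\ {\rm fixed},
\end{equation}
with each loop supplying a factor of $\ln s$ \cite{Polkinghorne}. Donoghue and Wyler \cite{DW} asked how this fits into SCET \cite{SCET}, which works with a short and fixed list of momentum modes. Inside the scalar ladder they identified a strongly ordered sequence of collinear momenta joined by a Glauber exchange. They concluded that the problem involves very many scales and seems to lie outside the usual SCET classification.

Much has been learned since. The ordered configurations were reinterpreted as an overlap of collinear and Glauber modes \cite{DEO}. SCET with Glauber operators reproduces Reggeization and the BFKL equation at leading power \cite{Fleming,RS,Moult}. In these theories the list of modes is an input. Whether a given list is sufficient for all graphs is a question for the method of regions \cite{BS,PS}.

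For massless wide-angle scattering Ma has given an all-order prescription for the regions, and there the number of modes does not grow with the loop order \cite{Ma23,Ma26}. That analysis excludes collinear external momenta, and the Regge limit behaves differently. The massless one- and two-loop graphs have only hard and collinear regions, while examples at higher orders show new modes of smaller virtuality. This has been called a cascade of modes \cite{MaReview}; see also \cite{GHJM}. We know of no proof that the cascade continues indefinitely, no bound on its depth, and no criterion for the graphs in which it can occur.\footnote{A separate study of the regions of the Regge limit is cited in \cite{Ma26}. We have not seen it.}

In this paper we answer these questions. The ladders turn out not to need many scales, and neither does any other planar graph. Three virtualities are enough at every loop order and every power of $t/s$. An unbounded hierarchy does exist, but it requires both nonplanarity and massless lines, and each new level costs exactly two loops.

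\section{Regions of the Regge limit}

We consider $p_1+p_2\to p_{1'}+p_{2'}$ with light-like external momenta, $s=(p_1+p_2)^2$, $t=(p_1-p_{1'})^2<0$ and $u=-s-t$. We use units with $|s|=1$ and expand in
\begin{equation}
\rho=|t/s| ,
\end{equation}
which is $\lambda^2$ in the notation of \cite{DW}. The graph is connected and has $E$ lines and $L\ge1$ loops. Each internal mass is either zero or of order $\sqrt{-t}$. The external momenta enter at vertices $1,2,1',2'$, which may coincide. We treat scalar integrals, since numerators do not change the polynomials below.

With a parameter $\alpha_g$ for each line $g$, the Symanzik polynomials are
\begin{equation}
U=\sum_{T}\prod_{g\notin T}\alpha_g,\qquad
F=-sF_s-tF_t-uF_u+U\sum_g m_g^2\alpha_g .
\end{equation}
Here $T$ runs over spanning trees. The polynomials $F_s$, $F_t$, $F_u$ are the analogous sums over spanning two-forests which split the external vertices as $12|1'2'$, $11'|22'$ and $12'|1'2$.

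We scale the parameters as
\begin{equation}
\alpha_g\sim\rho^{-a_g},
\end{equation}
so that line $g$ is off shell by an amount of order $\rho^{a_g}$. The monomials of $U+F$ which are then largest, counting the powers of $\rho$ in their coefficients, are called leading. The vector $a$ is a {\it region} if the exponent vectors of the leading monomials affinely span $\mathbb R^E$. Otherwise the expanded integral is scaleless. This is the standard definition through the lower facets of the Newton polytope \cite{PS,LP,SSS}. When $F$ changes sign there can also be ``hidden'' regions, caused by cancellations \cite{JSS,GHJM,HRF}. In this paper the word region always refers to a facet.

The hard mode has $a=0$. The collinear, soft and Glauber modes of \cite{DW} have $a=1$, and the ultrasoft mode has $a=2$.

The massive ladder illustrates the definition. Let its loop momenta have $k_i^+\sim\rho^{y_i}$ and $k_i^-\sim\rho^{1-y_i}$, with $0=y_0\le y_1\le\dots\le y_{L+1}=1$. The vertical lines then have $a=1$ and the rungs have $a=1-(y_{i+1}-y_i)$. These ordered scalings fill a simplex, whose volume $1/L!$ is the familiar factor multiplying $\ln^Ls$. As the first result below implies, only the corners of the simplex can be regions.

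We will establish four results.

\medskip
\noindent 1) {\bf Integer scales.} In every region of every graph, each $a_g$ is a non-negative integer. If all lines are massive, $a_g\in\{0,1\}$.

\medskip
\noindent 2) {\bf Planar graphs.} If the graph can be drawn in a disk with the external legs ending on the boundary, then in every region
\begin{equation}
a_g\in\{0,1,2\}.
\end{equation}

\noindent 3) {\bf The depth of the cascade.} Taking the maximum over all massless $L$-loop graphs, their regions and their lines,
\begin{equation}
\max a_g=\begin{cases}L,&L\ {\rm odd},\\ L-1,&L\ {\rm even}.\end{cases}
\label{depth}
\end{equation}

\noindent 4) {\bf No region can be omitted.} For every region of a massless graph there is a non-empty open set of positive real propagator powers $\nu_g$ with the following property. The four-dimensional parametric integral in physical kinematics converges absolutely, and as $\rho\to0$ it is asymptotic to $C\rho^{\mu}$, with $C\ne0$ and $\partial\mu/\partial\nu_g=-a_g$.

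\section{Kinematics of internal lines in a general graph}

In this section we attach to each line a set of exponents which play the role of light-cone components. We then show that in a region these exponents cannot be deformed, which gives the first two results. The use of minimum spanning trees to study regions is taken from \cite{Ma23}. The exchange argument below, and the splitting of a weight into two parts, are standard tools of weighted matroid intersection \cite{Frank}. We derive what we need of them.

\subsection{Trees and chains}

Given $a$, fix a spanning tree $T$ which minimizes $\sum_{g\in T}a_g$. Its monomial is a largest one in $U$. We use $e$ for lines of $T$, $f$ for the remaining lines (the chords), and $g$ for either. The {\it tree path} of a chord is the path in $T$ between its ends, and we write $e\sim f$ if $e$ lies on it. Minimality of $T$ gives
\begin{equation}
e\sim f\quad\Rightarrow\quad a_e\le a_f .
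\end{equation}
We call the pair {\it tied} when equality holds.

For sets $P,Q$ of tree lines, a {\it chain} from $P$ to $Q$ is a sequence $\gamma=(e_0,f_1,e_1,\dots,f_m,e_m)$ with $m\ge0$, $e_0\in P$, $e_m\in Q$, and consecutive lines related by $\sim$. Repetitions are allowed. We define
\begin{equation}
a(\gamma)=\sum_i a_{e_i}-\sum_i a_{f_i},
\end{equation}
and use the same notation for any other vector in place of $a$. Pairing off neighboring lines shows that
\begin{equation}
a(\gamma)\le a_g\qquad\text{for every line $g$ of $\gamma$}.
\label{member}
\end{equation}

Let $P_{ij}$ be the path in $T$ from $i$ to $j$. Relative to the monomial of $T$, the monomial of a tree or two-forest $S$ has size $\rho^{-a(S)}$, where $a(S)=\sum_{T\setminus S}a_e-\sum_{S\setminus T}a_f$. We say that the lines in these two sums are exchanged. There are two basic facts.

\medskip
\noindent (a) If a two-forest separates $i$ from $j$ and $k$ from $l$, its exchanged lines split into one chain from $P_{ij}$ to $P_{kl}$ and pairs $e\sim f$. For a spanning tree they split into such pairs alone.

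\medskip
\noindent (b) By removing pairs $e\sim f$, any chain from $P_{ij}$ to $P_{kl}$ can be shortened to a chain which consists of the exchanged lines of such a two-forest.

\medskip
To see this, add auxiliary chords $ij$ and $kl$, and form the matrix whose columns are the signed incidence vectors of the tree paths of the chords. Exchanging tree lines for equally many chords gives a spanning tree exactly when the corresponding minor is nonzero. A nonzero term of this minor supplies the pairs in (a) for a tree.

A two-forest $S$ separates $i$ from $j$ exactly when $S$ together with the chord $ij$ is a spanning tree. In (a) we therefore have two matchings of $T\setminus S$, one with $(S\setminus T)\cup\{ij\}$ and one with $(S\setminus T)\cup\{kl\}$. Following them alternately from $ij$ leads to $kl$ and traces out the chain. The first matching pairs the remaining lines.

For (b), we shorten the chain whenever two non-consecutive lines are related, a line after the first lies in $P_{ij}$, or a line before the last lies in $P_{kl}$. Each stretch removed consists of pairs. At the end the lines are distinct, and both minors are triangular with nonzero diagonal.

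Now let $\ell_i$ be the set of tree lines which separate the external vertex $i$ from the other three. Let $c_s,c_t,c_u$ be the sets which split the external vertices as in $F_s,F_t,F_u$. Then
\begin{align}
P_{11'}&=\ell_1\cup\ell_{1'}\cup c_s\cup c_u,&
P_{22'}&=\ell_2\cup\ell_{2'}\cup c_s\cup c_u,\nonumber\\
P_{12}&=\ell_1\cup\ell_{2}\cup c_t\cup c_u,&
P_{1'2'}&=\ell_{1'}\cup\ell_{2'}\cup c_t\cup c_u .
\end{align}
In a region both $U$ and $F$ contain leading monomials, since each of them is homogeneous. Hence no monomial exceeds that of $T$. The forests of $F_s+F_u$ are those separating $1$ from $1'$ and $2$ from $2'$. The forests of $F_t+F_u$ are those separating $1$ from $2$ and $1'$ from $2'$. By (a) and (b), the monomial of $T$ is leading exactly when
\begin{subequations}\label{bounds}
\begin{align}
a(\gamma)&\le0&&\text{for chains from $P_{11'}$ to $P_{22'}$},\label{B0}\\
a(\gamma)&\le1&&\text{for chains from $\ell_1$ to $\ell_{1'}$},\label{B1}\\
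a(\gamma)&\le1&&\text{for chains from $\ell_2$ to $\ell_{2'}$},\label{B2}\\
a_g&\le1&&\text{if $g$ is massive or lies in $c_t$}.\label{B3}
\end{align}
\end{subequations}
The bound $a(\gamma)\le1$ is in fact required for all chains from $P_{12}$ to $P_{1'2'}$, but the omitted cases follow from those listed. Lines of $c_s\cup c_u$ have $a\le0$ by Eq.~(\ref{B0}). A chain with an end in $c_u$, or running from $\ell_1$ to $\ell_{2'}$ or from $\ell_2$ to $\ell_{1'}$, therefore has $a(\gamma)\le0$. A chain with an end $e\in c_t$ has $a(\gamma)\le a_e\le1$. It reaches 1 only if $a_e=1$ and its other lines form tied pairs.

We call a chain {\it saturated} if it gives equality in one of Eqs.~(\ref{B0})--(\ref{B2}). We call a line {\it pinned} if it gives equality in Eq.~(\ref{B3}). By (a), each leading monomial differs from that of $T$ by tied pairs and at most one saturated chain or pinned line. Conversely each tied pair and each pinned line gives a leading monomial. By (b), so does each saturated chain after tied pairs are removed. We conclude that $a$ is a region if and only if Eqs.~(\ref{bounds}) hold and the linear system
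\begin{equation}
\delta_e=\delta_f\ \ \text{(tied pairs)},\qquad
\delta(\gamma)=0\ \ \text{(saturated chains)},\qquad
\delta_g=0\ \ \text{(pinned lines)}
\label{rigid}
\end{equation}
has only the solution $\delta=0$.

\subsection{Light-cone exponents}
\label{exponents}

A {\it walk} from $P$ to a line $g$ is a sequence of related lines which starts in $P$ and ends at $g$. Its value is $a$ of the first line, minus the drop $a_f-a_e$ at each step from a chord to a tree line. Let $h_P(g)$ be the largest value of such a walk, or $-\infty$ if there is none. A walk which attains it is {\it optimal}. Every initial part of an optimal walk is optimal, so $h_P$ never increases along it. We have $h_P(g)\le a_g$, with equality on $P$, and
\begin{equation}
e\sim f\quad\Rightarrow\quad h_P(e)\le h_P(f)\le h_P(e)+a_f-a_e .
\label{mono}
\end{equation}
The largest $a(\gamma)$ among the chains from $P$ to $Q$ through $g$ is $h_P(g)+h_Q(g)-a_g$.

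We define the exponents
\begin{equation}
x=h_{P_{11'}},\qquad y=h_{P_{22'}},\qquad b_i=h_{\ell_i}.
\end{equation}
The chain bounds then say that on every line
\begin{equation}
x+y\le a,\qquad b_1+b_{1'}\le a+1,\qquad b_2+b_{2'}\le a+1 .
\label{three}
\end{equation}
A line is of {\it type} 0, 1 or 2 if the first, second or third relation is an equality. Equivalently, it lies on a saturated chain of the corresponding sort. The two exponents in that equality are called {\it active}. Active $x,y$ are at least 0, and active $b_i$ are at least 1. One can picture a type 0 line as carrying $k^-\sim\rho^x$ and $k^+\sim\rho^y$, although the derivation does not use this picture.

An optimal walk for an active exponent can be completed to a saturated chain, by appending an optimal walk for the partner exponent in reverse. All its lines are therefore of that type. Along the walk the exponent never increases and its partner never decreases. The exponent is constant on each step $e\to f$, and its partner is constant on each step $f\to e$. We will use these facts repeatedly.

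Since $a\le0$ on $c_s\cup c_u$, we have $x=\max(b_1,b_{1'})$ whenever $x>0$. A type 1 line thus satisfies
\begin{equation}
x=\max(b_1,b_{1'}),\qquad y+1\le\min(b_1,b_{1'}),
\label{link}
\end{equation}
and equality holds in the second relation exactly when the line is also of type 0. Type 2 lines obey the mirror relations, with $1\leftrightarrow2$ and $x\leftrightarrow y$. In particular type 1 requires $x>y$ and type 2 requires $x<y$, so no line is of both. A line of type 0 which is also of type 1 or 2 will be called a {\it link}. The step from $y$ to $y+1$ at a link is the mechanism that creates new scales.

\subsection{The rigidity of a region}

Let $a$ be a region. Suppose that we assign a real number, a {\it shift}, to each active exponent of each line, subject to three rules.

\medskip
\noindent (i) If $e\sim f$ share a type, and an exponent active for that type has the same value on both, then it has the same shift on both.

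\noindent (ii) The shift is zero for an $x$ or $y$ equal to 0, and for a $b_i$ equal to 1.

\noindent (iii) On a link, the sum of the two shifts is the same for both of its types. On a pinned line of type 0 the sum is zero.

\medskip
\noindent We claim that all the shifts must then vanish.

Let $\delta_g$ be the sum of the two shifts on a line which has a type, and zero on other lines. Tied lines have the same exponents by Eq.~(\ref{mono}), and hence the same $\delta$. A pinned line of type 1 or 2 has both active $b_i$ equal to 1, so $\delta$ vanishes on all pinned lines. On a saturated chain consecutive lines share the value of one exponent, and these shifts cancel in $\delta(\gamma)$. One shift is left at each end, and it vanishes by (ii). Thus $\delta$ solves Eq.~(\ref{rigid}), and $\delta=0$.

Now follow a saturated chain from its start. On the first line one shift vanishes by (ii), and so the other does too. Each later line inherits one vanishing shift from its predecessor, and so both vanish there. This proves the claim.

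A line with no type must be pinned, or be connected by tied pairs to a pinned line. Otherwise Eq.~(\ref{rigid}) is solved by putting $\delta=1$ on the lines so connected to it and $\delta=0$ elsewhere. Lines with no type therefore have $a=1$.

We say that $x,b_1,b_{1'}$ are of the first kind and that $y,b_2,b_{2'}$ are of the second kind. Give an active exponent of value $z$ the shift
\begin{equation}
+\sin\pi z\ \ \text{(first kind)},\qquad -\sin\pi z\ \ \text{(second kind)}.
\end{equation}
Rules (i) and (ii) clearly hold. Rule (iii) holds on links by Eq.~(\ref{link}) and $\sin\pi(z+1)=-\sin\pi z$. It holds on pinned lines because $x+y=1$ there. All these shifts must vanish, so every active exponent is an integer. Each $a_g$ is then a non-negative integer, and with Eq.~(\ref{B3}) we have result 1.

\subsection{Planar graphs}

Take first the cyclic order $1,2,2',1'$. The four paths $P_{11'},P_{22'},P_{12},P_{1'2'}$, with the external legs, cut the disk into four sectors, each bounded by one of the paths. On these boundaries the chain bounds give
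\begin{equation}
y\le0\ \text{on}\ P_{11'},\qquad x\le0\ \text{on}\ P_{22'},\qquad
b_{1'},b_{2'}\le1\ \text{on}\ P_{12},\qquad b_1,b_2\le1\ \text{on}\ P_{1'2'} .
\label{sectors}
\end{equation}
Each chord lies in one sector, and its tree path lies in that sector and on its boundary. A walk which starts on any of the four paths can therefore reach the interior of a sector only through a line of its boundary. Since an exponent never increases along its optimal walk, each bound in Eq.~(\ref{sectors}) holds throughout the corresponding sector.

A link of type 1 has $x\ge1$, so it is not in the second sector. In each of the other three, Eqs.~(\ref{link}) and (\ref{sectors}) force $y=0$ and $\min(b_1,b_{1'})=1$. In the same way a link of type 2 has $x=0$ and $\min(b_2,b_{2'})=1$. The order $1,2',2,1'$ is equivalent to this one by $s\leftrightarrow u$. For the order $1,2,1',2'$ we have $F_t=0$, and there are no links at all.

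In every case rule (iii) is now satisfied by the shifts
\begin{equation}
+z(1-z)\ \ \text{(first kind)},\qquad -z(1-z)\ \ \text{(second kind)},
\end{equation}
and so are (i) and (ii). Hence each active exponent is 0 or 1. The type 0 lines have
\begin{equation}
(x,y)=(0,0),\quad(1,0),\quad(0,1),\quad(1,1),
\end{equation}
which are the hard, the two collinear and the ultrasoft scalings. All other lines have $a=1$. This is result 2.

The value 2 does occur. Join $1,1',2,2'$ to a common vertex and add the chords $11'$ and $22'$, all with $a=1$. Then add a massless chord $12$ with $a=2$. Equations~(\ref{bounds}) hold, and Eq.~(\ref{rigid}) gives $\delta=0$ first on the two triangles and then on the last chord.

For the order $1,2,2',1'$ and $s,t<0$, no power of $\rho$ is missed by restricting attention to facets. The integral is proportional to $\int\prod_g d\alpha_g\,\alpha_g^{\nu_g-1}(U+F)^{-D/2}$ \cite{LP}, and $U+F$ is a polynomial in $(\alpha,\rho)$ with positive coefficients. If its Newton polytope is not of full dimension, the integral is scaleless or a pure power. Otherwise its Mellin transform in $\rho$ is an entire function times one Gamma function for each facet \cite{BFP}. The poles which govern $\rho\to0$ correspond to the powers $\rho^{\mu+j}$, $j=0,1,2,\dots$, where for each region
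\begin{equation}
\mu=\frac D2N-\sum_g\nu_ga_g,\qquad N=\sum_{\rm chords}a_f .
\label{mu}
\end{equation}
For integer $\nu_g$ and $D=4-2\epsilon$, the non-integer part of each power is thus $\rho^{-N\epsilon}$ with $0\le N\le2L$.

\section{The hierarchy of nonplanar modes}

From here on all lines are massless. We first exhibit a cascade and show that it contributes. We then show that no graph can do better.

\subsection{An explicit cascade}

A soft subgraph attached to three directions can pass a scale from one of them to the other two, an idea familiar from wide-angle scattering \cite{Ma23,Ma26}. If those two directions are separated by the small scattering angle, the scale is lowered by a factor $\rho$ on the way. We apply this alternately to the right-moving and the left-moving pair.

The graph $G_n$ has a central vertex $o$, vertices $v_j,v_j'$ for $0\le j\le n$, and vertices $w_j$ for $1\le j\le n$. For negative $j$ we put $v_j=v_j'=o$. The lines and their scalings are
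\begin{align}
&e_j=(v_{j-2},v_j),\quad e_j'=(v_{j-2}',v_j'),&&a=j+1,\nonumber\\
&f_0=(v_0,v_0'),&&a=1,\nonumber\\
&d_j=(w_j,v_{j-1}),\quad f_j=(w_j,v_j),\quad f_j'=(w_j,v_j'),&&a=2j+1 .
\label{cascade}
\end{align}
The external vertices $1,1'$ are $v_j,v_j'$ with the largest odd $j\le n$, and $2,2'$ are those with the largest even $j\le n$. The lines $e_j,e_j'$ thus form four arms running from $o$ to the external vertices. We refer to $d_j,f_j,f_j'$ as star $j$, and to $e_0,e_0',f_0$ as the triangle. All vertices are cubic or quartic, and $L=2n+1$.

Take $T$ to consist of the arms and the $d_j$. Split $a=\bar x+\bar y$ by setting, for odd $j$,
\begin{equation}
(\bar x,\bar y)=(j+1,0)\ \text{on}\ e_j,e_j',\qquad(\bar x,\bar y)=(j+1,j)\ \text{on star}\ j .
\end{equation}
For even $j$ we exchange the two entries, and $f_0$ receives $(0,1)$. Whenever $e\sim f$, neither $\bar x$ nor $\bar y$ is larger on $e$ than on $f$. Hence $T$ is minimal, and Eq.~(\ref{member}) applies to $\bar x$ and $\bar y$ separately. Since $\bar y=0$ on $P_{11'}$ and $\bar x=0$ on $P_{22'}$, Eq.~(\ref{B0}) follows.

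An arm line $e\sim f$ has $a_e\le(a_f+1)/2$. For an inner tree line of a chain, $a$ is at most the average over its two neighbors. Adding these inequalities along a chain gives Eqs.~(\ref{B1}) and (\ref{B2}).

The ties in the triangle and the saturated chain $(e_0,f_0,e_0')$ force $\delta=0$ on the triangle. The ties in star $j$ give its three lines a common value $\Delta_j$. The chains $(e_j,f_j,e_{j-1})$, $(e_j',f_j',e_{j-1})$ and $(e_j,f_j,d_j,f_j',e_j')$, read in the appropriate direction, are saturated. They give
\begin{equation}
\delta_{e_j}+\delta_{e_{j-1}}=\delta_{e_j'}+\delta_{e_{j-1}}=\delta_{e_j}+\delta_{e_j'}=\Delta_j .
\end{equation}
By induction $\delta=0$, so Eq.~(\ref{cascade}) is a region. Its last star has $a=2n+1=L$. Doubling the line $f_0$ gives a region of the same depth with $2n+2$ loops. The values in Eq.~(\ref{depth}) are therefore attained.

\subsection{The contribution of the cascade}

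We can evaluate this region for unit propagator powers, in the normalization $\int\prod d\alpha\,U^{-D/2}\exp(-F/U)$. In this calculation we denote each parameter by the name of its line. Equality in the estimates above confines a saturated chain to the triangle, or to one star $j$ together with $e_{j-1},e_j,e_j'$ and, for $j=1$, the triangle. Listing the corresponding forests gives the leading polynomials
\begin{equation}
U\to\prod_{j=0}^nU_j,\qquad
\frac FU\to\frac{-t\,e_0e_0'}{U_0}+\sum_{j=1}^n\frac{-s\,z_je_jf_j'-u\,z_je_j'f_j-t\,e_je_j'd_j}{U_j}.
\label{leading}
\end{equation}
Here $U_0=e_0+e_0'+f_0$ and $U_j=d_jf_j+d_jf_j'+f_jf_j'$, while $z_1=e_0f_0/U_0$ and $z_j=e_{j-1}$ for $j\ge2$. We treat $-s,-t,-u$ as independent positive numbers and continue at the end. All the following integrals converge for small negative $\epsilon$.

Consider the integral over $e_j,e_j'$ and star $j$, with an extra weight $e_j^\kappa$. We trade $e_j$, $e_j'$ and the common scale of the star for the three terms in the summand of Eq.~(\ref{leading}). The logarithmic Jacobian is one, and these three integrations give
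\begin{equation}
\Gamma(-2\epsilon)\Gamma(-\kappa-2\epsilon)\Gamma(1+\kappa+2\epsilon)\,
(-s)^{2\epsilon}(-u)^{\kappa+2\epsilon}(-t)^{-1-\kappa-2\epsilon}\,z_j^{\kappa+4\epsilon}.
\end{equation}
There remains the projective integral of $d_j^{-\kappa-2\epsilon}f_j^{1+\kappa+2\epsilon}(f_j')^{1+2\epsilon}U_j^{-1-\epsilon}$ with logarithmic measure. Inverting the three variables turns it into a Dirichlet integral. The total numerical factor is
\begin{equation}
M(\kappa)=\frac{\Gamma(-\epsilon)\Gamma(-2\epsilon)\Gamma(-\kappa-\epsilon)\Gamma(-\kappa-2\epsilon)\Gamma(1+\kappa+2\epsilon)\Gamma(1+\kappa+3\epsilon)}{\Gamma(1+\epsilon)} .
\end{equation}
We start from star $n$ with $\kappa=0$, and each star raises $\kappa$ by $4\epsilon$. The triangle, with weight $z_1^{4n\epsilon}$, is again a Dirichlet integral once its overall scale is integrated out. The result is
\begin{align}
I_n={}&(-s)^{2n\epsilon}\,(-u)^{2n^2\epsilon}\,(-t)^{-n-1-(2n^2+4n+1)\epsilon}\nonumber\\
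&\times\frac{\Gamma(-\epsilon)\,\Gamma(-(4n+1)\epsilon)\,\Gamma(1+4n\epsilon)\,\Gamma(1+(4n+1)\epsilon)}{\Gamma(1-2\epsilon)}\prod_{m=0}^{n-1}M(4m\epsilon).
\label{closed}
\end{align}
This contribution is not suppressed by any integer power of $s$, and it has a pole of order $2L$ in $\epsilon$. Its exponent $N=(L+1)^2/2-1$ grows quadratically, in contrast with the planar bound $N\le2L$.

Equation~(\ref{closed}) is the contribution of one region. Since $F$ changes sign in physical kinematics, one could worry that hidden regions always cancel such terms. Result 4 excludes this. For positive polynomials statements of this kind are known \cite{SSS}, and what we must add is control of the zeros of $F$.

Take any region of a massless graph, with $s=1$, $t=-\rho$ and $D=4$. Choose positive weights $\theta_r$ for the leading monomials $\alpha^r$. Let them add up to $\omega$ on $F$ and to $2-\omega$ on $U$, with $0<\omega<1$, and put $\nu=\sum_r\theta_r\,r$. Because the vectors $r$ span, all $\nu_g$ are positive and these $\nu$ fill an open set. Also $\omega=\sum_g\nu_g-2L$. Up to a nonzero constant the Feynman integral is
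\begin{equation}
I=\int\prod_{g=1}^{E-1}d\alpha_g\,\alpha_g^{\nu_g-1}\;U^{\omega-2}\,(F-i0)^{-\omega}\Big|_{\alpha_E=1}.
\end{equation}
Rescaling $\alpha_g\to\rho^{-a_g}\alpha_g$ and using projective invariance extracts the factor $\rho^\mu$ of Eq.~(\ref{mu}). The rescaled polynomials tend to their leading parts.

A polynomial $p$ of degree at most one in each variable satisfies
\begin{equation}
\int_{[1,2]^{E-1}}|p|^{-\omega}\le C_\omega\,\|p\|^{-\omega}\qquad(0<\omega<1),
\label{cube}
\end{equation}
where $\|p\|$ is the largest modulus of a coefficient. This follows by applying $\int_1^2|A+B\alpha|^{-\omega}d\alpha\le{\rm const}\times\max(|A|,|B|)^{-\omega}$ to one variable at a time, always keeping the part which contains the largest coefficient. The massless $F$ is such a polynomial. For small $\rho$, the integral of the modulus of the rescaled integrand over a box $2^{m_g}\le\alpha_g\le2^{m_g+1}$ is therefore bounded by a fixed constant times
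\begin{equation}
\prod_{r\in U}\Big(\frac{\alpha^r}{\max_{r'\in U}\alpha^{r'}}\Big)^{\theta_r}
\prod_{r\in F}\Big(\frac{\alpha^r}{\max_{r'\in F}\alpha^{r'}}\Big)^{\theta_r},\qquad\alpha_g=2^{m_g},
\end{equation}
where $r,r'$ run over leading monomials.

The logarithm of this expression is continuous, non-positive and homogeneous of degree one in the vector $m$. It vanishes only if the leading monomials of $U$ are all equal and those of $F$ are all equal. A common rescaling of the parameters then makes the two values agree. In a region this forces all $\alpha_g$ to be equal, so that $m=0$. The bound thus falls exponentially with $|m|$, and the sum over boxes converges uniformly in $\rho$.

Within each box the integrand converges almost everywhere. It is uniformly integrable, by Eq.~(\ref{cube}) with a slightly larger $\omega$. Hence $\rho^{-\mu}I$ tends to the integral built from the leading polynomials. The integrand of this limit has phase $0$ or $\pi\omega<\pi$, so the limit is not zero. This is result 4.

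In particular, the exact asymptotics of $G_n$ can depend on a propagator power through $\rho^{-(2n+1)\nu_g}$. No finite list of modes reproduces this for all $n$.

\subsection{The cost of each level}

It remains to prove the upper bound in Eq.~(\ref{depth}). Let $K$ be the largest active exponent in a region. We may assume $K\ge1$, since otherwise all $a_g\le1$. Then $a_g\le2K-1$, except on type 0 lines with $x=y=K$.

We divide the active exponents into two families. One contains the even exponents of the first kind and the odd exponents of the second kind, and the other contains the rest. The equalities in Eq.~(\ref{link}) relate only exponents of the same family. Fix a family in which the value $K$ occurs, and let $0\le k<K$. Exchanging the roles of 1 and 2 if necessary, we may suppose that in this family the value $k$ belongs to the second kind. Define
\begin{equation}
\Lambda_k=\{\text{chords of type 0 with }y=k<x\}\ \cup\ \{\text{chords of type 1 with }\min(b_1,b_{1'})=k+1\}.
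\end{equation}
These chords have $x>y$, while those in the mirror sets have $x<y$. By Eq.~(\ref{link}) a chord determines its $k$. All the sets, for both families, are therefore disjoint. We will show that
\begin{equation}
|\Lambda_0|\ge1,\qquad|\Lambda_k|\ge2\quad(1\le k<K).
\label{count}
\end{equation}
In what follows, shifts which are not mentioned are zero.

\medskip
\noindent{\bf The first level.} Suppose that some type 1 line has $b_1=b_{1'}=1$. It does not lie in both $\ell_1$ and $\ell_{1'}$, so the optimal walk to it from one of these contains a chord. By Sec.~\ref{exponents} that chord is in $\Lambda_0$. Suppose next that some pinned line of type 0 has $(x,y)=(1,0)$. As there are no masses it lies in $c_t$, and so not in $P_{11'}$. Its optimal walk for $x$ contains a chord, which is again in $\Lambda_0$.

If neither sort of line exists, give shift 1 to every active $x=1$ and to every exponent of the family with value at least 2. These shifts obey (i)--(iii) and are not all zero, which is impossible.

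\medskip
\noindent{\bf The higher levels.} Let $k\ge1$ and suppose that $|\Lambda_k|\le1$. We try two sets of shifts, each of which must violate a rule.

First give shift 1 to the exponents of the family with value at least $k+1$, and to an active $y=k$ on lines with $x>k$. Rules (ii) and (iii) hold, because a link of type 1 with $y=k$ has $x>k$, while a link of type 2 or a pinned line with $y=k$ has $x<k$. So (i) fails, and by Eq.~(\ref{mono}) there is a type 0 pair $e\sim f$ with
\begin{equation}
y(e)=y(f)=k,\qquad x(e)\le k<x(f).
\end{equation}
It follows that $\Lambda_k=\{f\}$.

Next give shift 1 to the exponents of the family with value at least $k+2$, and to those with value $k+1$ on lines with $x=k+1$. These shifts are not all zero, by the maximality of $K$. There are only two ways to violate a rule.

One is that (i) fails at a type 1 pair $g\sim\tilde f$, with $b_i(g)=b_i(\tilde f)=k+1=x(g)<x(\tilde f)$ for $i=1$ or $1'$. The other is that (iii) fails at a type 1 line $g$ with $b_1=b_{1'}=k+1$. If this $g$ is a chord, put $\tilde f=g$. If it is a tree line, it is not in $\ell_1$, where $b_{1'}\le1$. Its optimal walk for $b_1$ then arrives from a type 1 chord $\tilde f$ with $b_{1'}=k+1\le b_1$.

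In each case $\tilde f\in\Lambda_k$, so $\tilde f=f$. After exchanging $1$ and $1'$ if necessary, $f$ is of type 1, and there is a type 1 line $g$, equal or related to $f$, with
\begin{equation}
b_1(g)\le k+1=b_{1'}(g)=b_{1'}(f)\le b_1(f).
\end{equation}

We now show that one chord cannot make all these connections. Consider three walks.

\medskip
\noindent 1) $W_1$ is an optimal walk for $b_1$ to $f$, stopped just before it first reaches $f$. Its lines are of type 1 with $b_1\ge k+1\ge b_{1'}$. Its chords are not in $\Lambda_k$, so they have $b_{1'}\le k$, and then $y\le k-1$ by Eq.~(\ref{link}).

\noindent 2) $W_{1'}$ is an optimal walk for $b_{1'}$ through $g$ to $f$, stopped in the same way. Its lines are of type 1 with $b_{1'}\ge k+1\ge b_1$, and its chords have $b_1\le k$ and $y\le k-1$.

\noindent 3) $W_2$ is an optimal walk for $y$ to $e$. Its lines have $x\le k$, and so $b_1,b_{1'}\le k$.

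\medskip
\noindent The walks end at lines $g_1,g_{1'},g_2$ on the tree path of $f$. These have the respective properties
\begin{equation}
b_1>k,\qquad b_{1'}>k,\qquad y\ge k .
\label{props}
\end{equation}

Let $o$ be the vertex where $P_{11'}$, $P_{12}$ and $P_{1'2}$ meet. Let $O_1$ be the union of the path in $T$ from $o$ to $1$ with the tree paths of the chords of $W_1$, and define $O_{1'}$ likewise. Let $O_2$ be the union of the paths from $o$ to $2$ and $2'$ with the tree paths of the chords of $W_2$. Each $O_i$ is a connected subtree containing $o$ and $g_i$.

No line of $O_i$ has either of the other two properties in Eq.~(\ref{props}). On the tree paths of the chords this follows from Eq.~(\ref{mono}). The path from $o$ to 1 is $\ell_1\cup c_u$, where $b_{1'}\le1$ and $y\le0$. The path from $o$ to $1'$ is $\ell_{1'}\cup c_s$, where $b_1\le1$ and $y\le0$. The paths from $o$ to $2$ and $2'$ lie in $P_{22'}\cup c_t$, where $x\le1$.

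However, $g_1,g_{1'},g_2$ lie on a single path of $T$. Two of them are on the same side of the vertex of that path nearest to $o$. One of these two then lies on the route from $o$ to the other, or coincides with it, and so belongs to the other's subtree. This contradiction proves Eq.~(\ref{count}).

\medskip
Adding up the chords gives $L\ge2K-1$. If some type 0 line has $x=y=K$, then both families reach $K$. There is then also a chord with $x=y=K$, namely the line itself or its predecessor on an optimal walk for $x$. This chord is in none of the sets $\Lambda_k$, so in this case $L\ge4K-1\ge2K+1$. In either case every $a_g$ is bounded by an odd integer which does not exceed $L$. This completes result 3.

\section{Summary}

The regions of the Regge limit have virtualities $s(t/s)^a$ with integer $a$. The ordered collinear momenta of \cite{DW} interpolate between regions and do not define additional ones. Planar graphs need only the scales $s$, $t$ and $t^2/s$, and graphs with all lines massive need only $s$ and $t$.

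Massless nonplanar graphs need infinitely many scales. The greatest depth at $L=1,2,3,4,5,\dots$ loops is $1,1,3,3,5,\dots$. The first two entries agree with the known absence of deeper modes at one and two loops \cite{MaReview}. The graphs $G_n$ reach the bound at every odd order, and their extremal region contributes Eq.~(\ref{closed}).

We have not classified hidden regions, and results 1--3 make no statement about them. Result 4 concerns the full integral but uses real propagator powers. For unit powers we have computed the contribution of the one region only.

Our statements also apply graph by graph, so they do not conflict with the leading-power effective theory for gauge amplitudes \cite{RS}. In the massive Sudakov form factor a similar tower of modes cancels by gauge invariance \cite{Schnubel}. It would be interesting to know whether the Regge cascade cancels in QCD, particularly beyond leading power. By result 2, this question arises only beyond the planar limit.

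\end{document}
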